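# The injective norm of Gaussian tensors: complex, fermionic and all other symmetry classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic injective norm of complex Gaussian tensors, and of real and complex skew-symmetric Gaussian tensors. This gives the geometric entanglement of Haar-random states of distinguishable particles, bosons and fermions, and it proves conjectures of Dartois–McKenna and Dartois–Radpay. At fixed order we obtain a variational formula for every symmetry class and every variety of tensors of bounded multilinear rank. We solve it explicitly for coherent states and for varieties that contain a semistable tensor. We also obtain three-term asymptotics for many qubits and for fermions at fixed filling.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $b=\dim_{\mathbb R}\mathbb K$. A *standard Gaussian* vector $G$ in a $\mathbb K$-Hilbert space has i.i.d. centered Gaussian coordinates, circular if $\mathbb K=\mathbb C$, with $\mathbb E|G_i|^2=1$. The injective norm of a tensor of order $p$ is
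$$\|G\|_{\rm inj}=\max_{|x_1|=\dots=|x_p|=1}|\langle G,x_1\otimes\dots\otimes x_p\rangle|.$$
Over $\mathbb C$, the vector $\Psi=G/|G|$ is a Haar-random state, and $-\log\|\Psi\|_{\rm inj}^2$ is its geometric entanglement. Wedge products of orthonormal vectors (Slater determinants) are normalized to have norm one.

For $w\in(0,1)$ put
$$\varphi(w)=-\log(1-w)-w=\sum_{k\ge2}\frac{w^k}k,\qquad \kappa(w)=\frac{w^2}{(1-w)\varphi(w)}.$$
The number $\kappa(w)$ is the mean of the distribution on $\{2,3,\dots\}$ with weights proportional to $w^k/k$. Hence $\kappa$ increases strictly from $2$ to $\infty$, and Jensen's inequality gives
$$\varphi(wt)\ge\varphi(w)\,t^{\kappa(w)},\qquad 0\le t\le1.\tag{1}$$
For $p\ge3$, define $E_0(p)=-\log(1-w)/\sqrt{\varphi(w)}$, where $\kappa(w)=p$. This is the ground-state energy of the spherical pure $p$-spin model. For example, $E_0(3)\approx1.657$.

### Previous results

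- **Real symmetric tensors.** The norm is $(E_0(p)+o(1))\sqrt d$ in dimension $d$ [ABC, Su1].
- **Real tensors without symmetry.** Dartois and McKenna [DM1] proved the upper bound $(\sqrt p\,E_0(p)+o(1))\sqrt d$, and Bates and Sohn [BS] matched it. Unequal dimensions are covered by Subag's formula [Su2], which Chen and Mourrat [CM] made unconditional.
- **Complex tensors.** Dartois and McKenna [DM1] proved the same upper bound and conjectured that it is tight. They gave further upper bounds, including for bosons, in [DM2]. See [FLN] for numerics and [Sa] for physics predictions at $p=3$.
- **Skew-symmetric tensors.** Dartois and Radpay [DR] proved a conjecturally sharp upper bound over both fields. They proposed the program of treating all symmetry classes.
- **Growing order.** For $p$ qubits, $\|G\|_{\rm inj}^2$ has order $p\log p$ [GFE, AS]. Refined upper bounds are in [DM1] and, for fermions at fixed filling, in [DR].

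To my knowledge, the matching lower bounds in the last three items were open.

### New results

**Theorem A.** *Fix $p\ge3$ and let $d\to\infty$. Over either field, the following hold almost surely.*

1. *If $G$ is standard in $(\mathbb K^d)^{\otimes p}$, then $\|G\|_{\rm inj}/\sqrt d\to\sqrt p\,E_0(p)$.*
2. *If $G$ is standard in $\bigwedge^p\mathbb K^d$, then $\max_\omega|\langle G,\omega\rangle|/\sqrt d\to\sqrt p\,E_0(p)$, where $\omega$ ranges over Slater determinants.*
3. *If $G$ is standard in $\mathrm{Sym}^p\mathbb K^d$, then $\|G\|_{\rm inj}/\sqrt d\to E_0(p)$.*
4. *If $G$ is standard in $(\mathbb K^d)^{\otimes p}$ and $P$ is any self-adjoint idempotent of the group algebra $\mathbb K[\mathfrak S_p]$, then $\|PG\|_{\rm inj}/\sqrt d$ converges to the value (4) below.*

Parts 1 and 3 are new over $\mathbb C$. Parts 2 and 4 are new over both fields. For example, a Haar-random state of three $d$-level systems has $d^2\|\Psi\|_{\rm inj}^2\to3E_0(3)^2\approx8.237$. Theorem A follows from Theorems 1 and 2 below, which also allow arbitrary dimension ratios. Theorem 3 treats low-rank varieties.

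**Theorem B.** *Let $G$ be standard in $\bigotimes_{s=1}^S\bigwedge^{p_s}\mathbb K^{d_s}$, where $1\le p_s<d_s$. Let $X$ be the set of tensor products of Slater determinants. Put*
$$n=b\sum_sp_s(d_s-p_s),\qquad L=\log\frac n2+\frac2n\sum_s\sum_{i=1}^{p_s}\log\frac{\Gamma(bi/2)}{\Gamma(b(d_s-p_s+i)/2)}.$$
*Along any sequence of parameters with $L\to\infty$, in probability,*
$$\max_{x\in X}|\langle G,x\rangle|^2=\frac nb\,\big(L+\log L+o(1)\big).$$

For $(\mathbb K^d)^{\otimes p}$ we have $L=\log p+O(1)$ uniformly in $d$, so the theorem applies whenever $p\to\infty$. For qubits $L=\log p$. A Haar-random state of $p$ qubits therefore satisfies
$$\|\Psi\|_{\rm inj}^2=2^{-p}\,p\,(\log p+\log\log p+o(1)).$$
For fermions with $p/d\to a\in(0,1)$, Stirling's formula gives, over both fields,
$$L=\log\big(a(1-a)d\big)+\frac32+\frac{a\log a}{2(1-a)}+\frac{(1-a)\log(1-a)}{2a}+o(1).$$

### Method

We use the main idea of Chen's solution of spherical vector spin glasses [C]. One splits the configuration space into orbits of the global rotation group, solves each orbit as a model on a Stiefel manifold, and then optimizes over the finite-dimensional orbit label. In [C] the label is the self-overlap. Here it is a core tensor.

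Three further steps are needed. First, rotation invariance of the maximizer reduces complex scalars and unequal dimensions to a single real Stiefel manifold. This is a zero-temperature version of the block comparison in [C, §3]. Second, a matrix inequality solves the variational problem over non-commuting matrix paths. Third, the optimization over cores leads to the Kempf–Ness criterion [KN].

The fixed-order results depend on the theorem from the preprint [C] stated in Section 3. The proof of Theorem B does not.

## 2. The general theorems

Fix integers $p_s,r_s\ge1$ for $1\le s\le S$, with $p=\sum_sp_s\ge3$. Let $d_s=d_s(N)$ satisfy $d_s/N\to\alpha_s\in(0,\infty)$. Let $G$ be standard in $\bigotimes_s(\mathbb K^{d_s})^{\otimes p_s}$.

A *core* is an element $v$ of $\mathcal V=\bigotimes_s(\mathbb K^{r_s})^{\otimes p_s}$. For a tuple of matrices $A=(A_s)$, write $A\cdot v=(\bigotimes_sA_s^{\otimes p_s})v$. Define
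$$M_N(v)=\max_U\ \mathrm{Re}\langle G,U\cdot v\rangle,$$
where $U$ ranges over tuples of isometries $U_s:\mathbb K^{r_s}\to\mathbb K^{d_s}$.

Let $\mathcal H$ be the space of tuples $R=(R_s)$ of self-adjoint $r_s\times r_s$ matrices over $\mathbb K$, with the positive semidefinite order $\preceq$. Put
$$\operatorname{Tr}R=\sum_s\alpha_s\operatorname{tr}R_s,\qquad \operatorname{Ld}R=\sum_s\alpha_s\log\det R_s,\qquad \langle R,R'\rangle=\sum_s\operatorname{tr}R_sR'_s.$$
Let $\xi(R)=\langle v,R\cdot v\rangle$, and let $\rho=\nabla\xi(I)$ be its gradient for $\langle\cdot,\cdot\rangle$. Thus $\rho_s$ is the sum of the one-body reduced density matrices of $v$ over the $p_s$ factors of type $s$. In particular, $\operatorname{tr}\rho_s=p_s|v|^2$. The function $\xi$ is nondecreasing on positive semidefinite tuples.

A *scheme* consists of a chain $0=R_0\preceq\dots\preceq R_k=I$ in $\mathcal H$, numbers $0<y_1<\dots<y_k$, and an element $\chi\succ0$ of $\mathcal H$. Set
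$$\Lambda_k=\chi,\qquad\Lambda_{j-1}=\Lambda_j+y_j(R_j-R_{j-1}),\qquad\delta_j=\operatorname{Ld}\Lambda_{j-1}-\operatorname{Ld}\Lambda_j,\tag{2}$$
$$\mathcal P=\frac12\Big[\langle\rho,\chi\rangle+\sum_{j=1}^ky_j\big(\xi(R_j)-\xi(R_{j-1})\big)+\sum_{j=1}^k\frac{\delta_j}{y_j}\Big].$$
Let $\mathsf M(v)$ be the infimum of $\mathcal P$ over all schemes.

**Theorem 1.** *The function $\mathsf M$ is continuous. Almost surely, $M_N/\sqrt N\to\mathsf M$ uniformly on compact subsets of $\mathcal V$.*

Formulas of this Crisanti–Sommers type were known for convex real vector models [Ko, AZ].

Now let $|v|=1$. List the nonzero eigenvalues $\lambda_i$ of all the $\rho_s$, with multiplicity. Write $\alpha_i=\alpha_s$ when $\lambda_i$ is an eigenvalue of $\rho_s$. Define $y>0$, $w_i\in(0,1)$ and $\mathcal E$ by
$$\frac{\alpha_iw_i^2}{1-w_i}=y^2\lambda_i,\qquad\sum_i\alpha_i\varphi(w_i)=y^2,\qquad\mathcal E=\frac1y\sum_i\alpha_i\log\frac1{1-w_i}.\tag{3}$$
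The solution exists and is unique. Indeed, the first equation makes each $w_i$ increase from $0$ to $1$ with $y$. The second then reads $\sum_i\lambda_i/\kappa(w_i)=1$, and its left side decreases from $p/2>1$ to $0$.

We distinguish two kinds of unit cores.

- A core is *balanced* if $\rho_s=(p_s/r_s)I$ for all $s$.
- A core is a *highest-weight vector* if its factor of each type $s$ is a tensor product of wedges $e_1\wedge\dots\wedge e_h$, one for each column (of height $h$) of a Young diagram with $p_s$ boxes, and it is the product of these factors. Then $\rho$ is diagonal and the $\lambda_i$ are the row lengths. The tensors $U\cdot v$ are the coherent states of that symmetry type.

**Theorem 2.** *Every unit core satisfies $\mathsf M(v)\le\mathcal E$. Equality holds if $v$ is balanced or is a highest-weight vector.*

Call $v$ *semistable* if $0$ is not in the closure of its orbit under $\prod_sSL(r_s,\mathbb K)$. Let $\mathcal E_*$ be the value of (3) when, for each $s$, the eigenvalue $p_s/r_s$ is repeated $r_s$ times.

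**Theorem 3.** *Let $\mathcal C\subset\mathcal V$ be a nonzero closed cone invariant under $\prod_sGL(r_s,\mathbb K)$. Then, almost surely,*
$$\lim_{N\to\infty}\ \max_{v\in\mathcal C,\,|v|=1}\frac{M_N(v)}{\sqrt N}\le\mathcal E_*,$$
*with equality if and only if $\mathcal C$ contains a semistable tensor.*

For example, take $S=p$, $p_s=1$, $r_s=r$ and $d_s=d$. The diagonal core $r^{-1/2}\sum_ie_i^{\otimes p}$ is balanced. So the supremum of $|\langle G,x\rangle|^2$ over unit tensors of rank at most $r$ is $(rpE_0(p)^2+o(1))d$. The supremum over the larger set of unit tensors of multilinear rank at most $(r,\dots,r)$ has the same asymptotics.

**Proof of Theorem A.** Take $N=d$, so that all $\alpha_s=1$. If there are $a$ eigenvalues $\lambda_i$, all equal, then (3) gives $\kappa(w_i)=p$ and $\mathcal E=\sqrt a\,E_0(p)$. Also $\max_U|\langle G,U\cdot v\rangle|=\max(M_N(v),M_N(-v))$ and $\mathsf M(-v)=\mathsf M(v)$.

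For part 1, take $S=p$ and $p_s=r_s=1$. For part 2, take $S=1$ and $v=e_1\wedge\dots\wedge e_p$. For part 3, take $S=r_1=1$, and use Banach's theorem that the injective norm of a symmetric tensor is attained at some $x^{\otimes p}$. Theorems 1 and 2 apply in each case.

For part 4, take $S=1$ and $r_1=p$. Any unit vectors $x_1,\dots,x_p$ can be written as $x_i=Ua_i$, with $U$ an isometry and $a_i\in\mathbb K^p$ unit vectors. Since $P$ commutes with $U^{\otimes p}$, Theorem 1 gives the limit
$$\max_{|a_1|=\dots=|a_p|=1}\mathsf M\big(P(a_1\otimes\dots\otimes a_p)\big).\tag{4}$$
∎

## 3. The Stiefel free energy

Let $\mathrm{St}=\{u\in\mathbb R^{N\times D}:u^\top u=I\}$, with its invariant probability measure $\nu$. Let $\Xi(Q)=\langle\Delta,Q^{\otimes p}\rangle$, where $\Delta$ is a real positive semidefinite operator on $(\mathbb R^D)^{\otimes p}$. Let $H_N$ be the centered Gaussian field on $\mathrm{St}$ with covariance $N\,\Xi(u^\top u')$.

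A *path* is a square-integrable, right-continuous, nondecreasing map from $[0,1)$ to the real positive semidefinite $D\times D$ matrices. For paths $q$ and $\gamma$, put
$$\psi(q)=\int_0^1\!\operatorname{tr}q-\frac12\min_{\ell\succ0}\Big\{\operatorname{tr}\ell-D-\log\det\ell+2\operatorname{tr}\ell^{-1}q(0)+\int_0^1\!\log\frac{\det\big(\ell+2\int_0^s(q(s)-q(t))dt\big)}{\det\ell}\frac{ds}{s^2}\Big\},$$
$$\psi^*(\gamma)=\sup_q\{\langle q,\gamma\rangle_{L^2}-\psi(q)\}.$$
From these definitions, $\psi^*$ is convex, nondecreasing for the pointwise order, and invariant under $\gamma\mapsto O\gamma O^\top$ for orthogonal $O$.

**Theorem (Chen [C]).**

**(a)** (Corollary 5.2, with $a=I$ and $h=0$.)
$$\lim_{N\to\infty}\frac1N\mathbb E\log\int e^{H_N}d\nu=\inf_{\gamma\preceq I}\Big\{\frac12\int_0^1\big(\Xi(I)-\Xi(\gamma(s))\big)ds+\psi^*(\gamma)\Big\}.\tag{5}$$

**(b)** (Propositions 2.13 and 2.16, and the proof of Lemma 2.18.) Let $0=m_0<\dots<m_{k+1}=1$, and let the path $q$ equal $q_j$ on $[m_j,m_{j+1})$, with $q_0=0$. Suppose that $\ell_0\succ0$ and $\ell_j=\ell_{j-1}+2m_j(q_j-q_{j-1})$. Put $\gamma_j=\sum_{i=1}^j(\ell_{i-1}^{-1}-\ell_i^{-1})/m_i$, and suppose that $\gamma_k=I-\ell_k^{-1}$. Then the step path $\gamma$ with values $\gamma_j$ is a subgradient of $\psi$ at $q$, and
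$$\psi(q)=\int_0^1\operatorname{tr}q-\frac12\Big[\operatorname{tr}\ell_0-D-\log\det\ell_k+\sum_{j=1}^k\frac1{m_j}\log\frac{\det\ell_j}{\det\ell_{j-1}}\Big].$$

We first compute $\psi^*$ on step paths. For scalar multi-species models, the relation between Hopf and Crisanti–Sommers formulas is the subject of [Cv].

**Lemma 4.** *Let the path $\gamma$ equal $\gamma_j$ on $[m_j,m_{j+1})$, with $\gamma_0=0$ and $\gamma_k\prec I$. Put $T_k=I-\gamma_k$ and $T_{j-1}=T_j+m_j(\gamma_j-\gamma_{j-1})$. Then*
$$2\psi^*(\gamma)=\log\det T_k+\sum_{j=1}^k\frac1{m_j}\log\frac{\det T_{j-1}}{\det T_j}.$$

*Proof.* Apply (b) with $\ell_j=T_j^{-1}$ and $q_j-q_{j-1}=(\ell_j-\ell_{j-1})/(2m_j)\succeq0$. It gives $\psi^*(\gamma)=\langle q,\gamma\rangle_{L^2}-\psi(q)$. It remains to check that $2\langle q,I-\gamma\rangle_{L^2}=\operatorname{tr}\ell_0-D$.

We have $\int_{m_j}^1(I-\gamma)=T_j-m_j(I-\gamma_j)$ and $\operatorname{tr}(\ell_j-\ell_{j-1})T_j=m_j\operatorname{tr}\ell_{j-1}(\gamma_j-\gamma_{j-1})$. Therefore
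$$2\langle q,I-\gamma\rangle_{L^2}=\sum_{j=1}^k\frac1{m_j}\operatorname{tr}\big[(\ell_j-\ell_{j-1})(T_j-m_j(I-\gamma_j))\big]=\sum_{j=1}^k\operatorname{tr}\big[\ell_{j-1}(I-\gamma_{j-1})-\ell_j(I-\gamma_j)\big].$$
The last sum telescopes to $\operatorname{tr}\ell_0-D$. ∎

## 4. Proof of Theorem 1

Constants $C$ do not depend on $N$ or on the parameter $\beta$ below. The norm $\|G\|_{\rm inj}$ is at most twice the maximum over a product of $1/(2p)$-nets of the spheres. This product has size at most $e^{CN}$, so $\mathbb E\|G\|_{\rm inj}^2\le CN$. Expanding $v$ in a product basis gives, for tuples of isometries,
$$|\langle G,U\cdot v\rangle|\le C\|G\|_{\rm inj}|v|,\qquad|\langle G,U\cdot v-U'\cdot v\rangle|\le C\|G\|_{\rm inj}|v|\,|U-U'|.\tag{6}$$
In Steps 1–3 we fix $v$ and assume that $d_s=\alpha_sN$ with integers $\alpha_s$.

**Step 1: reduction to one real Stiefel manifold.** Let $D=b\sum_s\alpha_sr_s$. Split the columns of $u\in\mathbb R^{N\times D}$ into blocks indexed by pairs $(s,a)$ with $1\le a\le\alpha_s$. Block $(s,a)$ has $br_s$ columns.

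Define $J_{s,a}\in\mathbb K^{D\times r_s}$ as follows. Over $\mathbb R$, $uJ_{s,a}$ is block $(s,a)$. Over $\mathbb C$, it is $u'+iu''$, where $u'$ and $u''$ are the two halves of that block. Let $U_s(u)$ be the vertical stack of the matrices $(b\alpha_s)^{-1/2}uJ_{s,a}$ over $a$.

The map $u\mapsto U(u)$ is a real-linear bijection onto $\prod_s\mathbb K^{d_s\times r_s}$, and
$$U_s(u)^*U_s(\tilde u)=\pi_s(u^\top\tilde u),\qquad\pi_s(Q):=\frac1{b\alpha_s}\sum_aJ_{s,a}^*QJ_{s,a}.$$
Since $\pi(I)=I$, every $u\in\mathrm{St}$ gives a tuple of isometries. Thus
$$M_N':=\max_{u\in\mathrm{St}}\mathrm{Re}\langle G,U(u)\cdot v\rangle\le M_N(v).$$
We claim that
$$\mathbb E\,[M_N(v)-M'_N]=o(\sqrt N).\tag{7}$$

Let $U_*(G)$ be a measurable maximizer for $M_N(v)$. Let $O=(O_s)$ be independent Haar orthogonal or unitary matrices, independent of $G$. Then $\hat U=O\,U_*(O^{-1}\cdot G)$ is also a maximizer for $G$. Since $O^{-1}\cdot G$ is independent of $O$, the tuple $\hat U$ is uniformly distributed.

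So $\hat U$ has the law of $(g_s(g_s^*g_s)^{-1/2})_s$ for independent standard Gaussian matrices $g_s$. By the law of large numbers, this tuple is within $o(1)$ of $(g_s/\sqrt{d_s})_s$ in probability. The latter equals $U(u)$ for a matrix $u$ with i.i.d. $\mathcal N(0,1/N)$ entries, and $u^\top u\to I$ in probability. Hence the distance from $\hat U$ to $U(\mathrm{St})$ tends to $0$ in probability. This distance is bounded, so (6) and Cauchy–Schwarz give (7).

**Step 2: positive temperature.** For $\beta\ge2$, let $H_N(u)=b\beta\sqrt N\,\mathrm{Re}\langle G,U(u)\cdot v\rangle$. Its covariance is $N\,\Xi(u^\top\tilde u)$, with
$$\Xi(Q)=b\beta^2\,\mathrm{Re}\langle v,\pi(Q)\cdot v\rangle.$$
Expanding $\pi$ writes $\Xi(Q)$ as a sum of terms $\mathrm{Re}\langle z,Q^{\otimes p}z\rangle$ with $z\in(\mathbb K^D)^{\otimes p}$. So (5) applies, with $\Delta=\sum\mathrm{Re}(zz^*)\succeq0$.

We make two reductions in (5). First, replace $\gamma(s)$ by $(1-1/h)\gamma(\lfloor hs\rfloor/h)\mathbf 1_{s\ge1/h}$, for a large integer $h$. This does not increase $\psi^*$, and the integral term converges as $h\to\infty$. So we may restrict to the step paths of Lemma 4.

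Second, for $R\in\mathcal H$, let $\iota(R)$ be the block-diagonal real matrix whose $(s,a)$ block is $R_s$ over $\mathbb R$. Over $\mathbb C$, that block is $\left(\begin{smallmatrix}A&B\\-B&A\end{smallmatrix}\right)$, where $R_s=A+iB$. The maps $\iota$ and $\pi$ preserve order, and
$$\pi\circ\iota=\mathrm{id},\qquad\log\det\iota(R)=b\operatorname{Ld}R.$$
On symmetric matrices, $\iota\circ\pi$ is the average of conjugations by a finite orthogonal group. The group is generated by sign changes of single blocks, permutations of blocks of the same type $s$, and, over $\mathbb C$, the matrix $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ on one block. Replacing $\gamma$ by $\iota(\pi(\gamma))$ therefore does not increase $\psi^*$, and it leaves $\Xi(\gamma)$ unchanged. So we may take $\gamma_j=\iota(R_j)$.

Put $y_j=\beta m_j$. By Lemma 4,
$$F_\beta:=\lim_{N\to\infty}\frac1{b\beta N}\mathbb E\log\int e^{H_N}d\nu=\inf\mathcal P_\beta,$$
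$$2\mathcal P_\beta=\sum_{j=1}^{k+1}y_j\big(\xi(R_j)-\xi(R_{j-1})\big)+\sum_{j=1}^k\frac{\delta_j}{y_j}+\frac1\beta\operatorname{Ld}\frac{\Lambda_k}\beta.\tag{8}$$
The infimum is over $0=R_0\preceq\dots\preceq R_k\prec R_{k+1}=I$ and $0<y_1<\dots<y_{k+1}=\beta$. The quantities $\Lambda_j$ and $\delta_j$ are given by (2) with $\Lambda_k=\beta(I-R_k)$.

The space $\mathrm{St}$ is homogeneous and is covered by $(C\beta)^{ND}$ balls of radius $1/\beta$. So every such ball has measure at least $(C\beta)^{-ND}$. Restricting the integral to a ball around the maximizer and using (6) gives
$$0\le\frac{\mathbb EM_N'}{\sqrt N}-\frac1{b\beta N}\mathbb E\log\int e^{H_N}d\nu\le\frac{C\log\beta}\beta.\tag{9}$$

**Step 3: $F_\beta\to\mathsf M(v)$.** Given a scheme, replace each $R_j$ by $(I-\chi/\beta)^{1/2}R_j(I-\chi/\beta)^{1/2}$. For large $\beta$ this is admissible in (8), with $\Lambda_k=\chi$. The term $j=k+1$ is $\beta(\xi(I)-\xi(I-\chi/\beta))$, which tends to $\langle\rho,\chi\rangle$. Hence $\mathcal P_\beta\to\mathcal P$, and $\limsup F_\beta\le\mathsf M(v)$.

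Conversely, take admissible data with $\mathcal P_\beta\le F_\beta+1/\beta$, so that $\mathcal P_\beta\le C$ for large $\beta$. Let $e\ge0$ be the first sum in (8). Telescoping gives
$$2\mathcal P_\beta=e+\sum_{j=1}^k\Big(\frac1{y_j}-\frac1\beta\Big)\delta_j+\frac1\beta\operatorname{Ld}\frac{\Lambda_0}\beta.\tag{10}$$
Concavity of $\log\det$ and $\Lambda_{j-1}\preceq\Lambda_0$ give $\delta_j\ge y_j\operatorname{Tr}\Lambda_0^{-1}(R_j-R_{j-1})$. Also
$$\sum_{j=1}^k(1-y_j/\beta)(R_j-R_{j-1})=I-\Lambda_0/\beta,\qquad\operatorname{Ld}\Lambda_0\ge-\operatorname{Tr}\Lambda_0^{-1}.$$
So (10) is at least $(1-1/\beta)\operatorname{Tr}\Lambda_0^{-1}-C$. Thus $\operatorname{Tr}\Lambda_0^{-1}\le C$, and $\operatorname{Ld}\Lambda_0\ge-C$.

Now regard $(R_j,y_j)_{j\le k+1}$ as a scheme with $\chi=I/\beta$. This adds $I/\beta$ to $\Lambda_0,\dots,\Lambda_k$. The new increments $\delta'_j$ satisfy $\delta_j'\le\delta_j$ for $j\le k$, because $\operatorname{Ld}(\Lambda_{j-1}+\varepsilon I)-\operatorname{Ld}(\Lambda_j+\varepsilon I)$ is nonincreasing in $\varepsilon$. For this scheme,
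$$2\mathcal P=\frac{\langle\rho,I\rangle}\beta+e+\sum_{j=1}^k\Big(\frac1{y_j}-\frac1\beta\Big)\delta_j'+\frac1\beta\operatorname{Ld}(I+\beta\Lambda_0).$$
Since $\Lambda_0\preceq\beta I$, comparison with (10) gives $\mathsf M(v)\le\mathcal P\le F_\beta+C\beta^{-1}\log\beta$.

Together with (7) and (9), this proves $\mathbb EM_N(v)/\sqrt N\to\mathsf M(v)$.

**Step 4: conclusion.** Write $\mathsf M_\alpha$ to show the dependence on $\alpha$. It is nondecreasing in each $\alpha_s$. Multiplying $\chi$ and all $y_j$ by $\sqrt c$ shows that $\mathsf M_{c\alpha}=\sqrt c\,\mathsf M_\alpha$. So $\mathsf M_\alpha$ is continuous in $\alpha\in(0,\infty)^S$.

For general $d_s$, fix a large integer $h$. For large $N$, each $d_s$ lies between the two numbers $(\lfloor h\alpha_s\rfloor\pm1)\lfloor N/h\rfloor$. The mean $\mathbb EM_N(v)$ is nondecreasing in the dimensions. Applying the integer case and letting $h\to\infty$ gives $\mathbb EM_N(v)/\sqrt N\to\mathsf M(v)$.

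Both $M_N(v)$ and $\|G\|_{\rm inj}$ are Lipschitz in $G$, with constants independent of $N$. Gaussian concentration and Borel–Cantelli give almost sure convergence on a countable dense set of cores. They also show that $\|G\|_{\rm inj}/\sqrt N$ is almost surely bounded. By (6), $\mathsf M$ is Lipschitz, and the functions $M_N/\sqrt N$ are almost surely uniformly Lipschitz. Uniform convergence on compact sets follows. ∎

## 5. Solving the variational problem

### Proof of Theorem 2

Replacing $\mathbb K^{r_s}$ by the range of $\rho_s$ does not change $M_N(v)$. So assume $\rho\succ0$. Let $W\in\mathcal H$ have the same eigenvectors as $\rho$, with eigenvalues $w_i$.

**Upper bound.** Take the scheme with $k=1$, $y_1=y$ and $\chi=y(W^{-1}-I)$. By (3),
$$2\mathcal P=\frac1y\sum_i\alpha_iw_i+\frac1y\sum_i\alpha_i\varphi(w_i)+\mathcal E=2\mathcal E.\tag{11}$$

**A lower bound for every scheme.** For $0\preceq R\preceq I$, define
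$$A(R)=y(W^{-1}-R),\qquad B(R)=\frac{A(R)^{-1}-A(0)^{-1}}y,$$
$$\Phi(R)=-\frac{\operatorname{Ld}(I-W^{1/2}RW^{1/2})+\operatorname{Tr}WR}{y^2}.$$
Differentiation gives
$$dB=A^{-1}(dR)A^{-1},\qquad d\Phi=\operatorname{Tr}(B\,dR).$$
Moreover, $B(0)=0$ and $\Phi(0)=0=\xi(0)$. By (3), $\Phi(I)=1=\xi(I)$ and $\alpha_sB_s(I)=\rho_s$.

Take any scheme. Interpolate $R_j$ and $\Lambda_j$ linearly to functions $R(t)$ and $\Lambda(t)$ on $[0,k]$. On $(j-1,j)$ we have $R'\succeq0$ and $\Lambda'=-y_jR'$. Hence
$$\sum_j\frac{\delta_j}{y_j}=\int_0^k\operatorname{Tr}(\Lambda^{-1}R')\,dt.$$
For positive definite $A$ and $\Lambda$,
$$\Lambda^{-1}-2A^{-1}+A^{-1}\Lambda A^{-1}=(\Lambda^{-1}-A^{-1})\Lambda(\Lambda^{-1}-A^{-1})\succeq0.$$
We use this with $A=A(R(t))$. Since
$$\int_0^k\operatorname{Tr}(A^{-1}R')\,dt=\frac{\operatorname{Ld}A(0)-\operatorname{Ld}A(I)}y=\mathcal E,$$
an integration by parts gives
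$$\sum_j\frac{\delta_j}{y_j}\ge2\mathcal E-\int_0^k\operatorname{Tr}(\Lambda B')\,dt=2\mathcal E-\langle\rho,\chi\rangle-\sum_jy_j\big(\Phi(R_j)-\Phi(R_{j-1})\big).$$
No commutativity was used. Insert this into $\mathcal P$ and sum by parts:
$$\mathcal P\ge\mathcal E+\frac12\sum_{j=1}^{k-1}(y_{j+1}-y_j)\big(\Phi(R_j)-\xi(R_j)\big).$$
It therefore suffices to prove $\xi\le\Phi$ on $\{0\preceq R\preceq I\}$. This is a matrix version of the scalar criterion for one-step replica symmetry breaking [CS, JT].

**Checking $\xi\le\Phi$.** As in [BS], the comparison rests on the AM–GM inequality. Let $t_i\in[0,1]$ be the diagonal entries of $R$ in an orthonormal eigenbasis of $\rho$, and put $\kappa_i=\kappa(w_i)$. Hadamard's inequality, (1) and (3) give
$$\Phi(R)\ge\frac1{y^2}\sum_i\alpha_i\varphi(w_it_i)\ge\sum_i\frac{\lambda_i}{\kappa_i}t_i^{\kappa_i},\qquad\sum_i\frac{\lambda_i}{\kappa_i}=1.\tag{12}$$

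Suppose that $v$ is a highest-weight vector, and use the standard basis. Then $\xi(R)$ is a product of leading principal minors of the $R_s$, one for each column. Hadamard's inequality gives $\xi(R)\le\prod_it_i^{\lambda_i}$. By weighted AM–GM and (12), this is at most $\Phi(R)$.

Suppose that $v$ is balanced. Each $\rho_s$ is scalar, so we may choose bases in which $R$ is diagonal. Let $(i_1,\dots,i_p)$ be a random index with probabilities $|v_{i_1\dots i_p}|^2$. The expected number of occurrences of $i$ is $\lambda_i$. Since $\kappa_i=\kappa_s$ depends only on the type, we always have $\sum_{l=1}^p1/\kappa_{i_l}=\sum_sp_s/\kappa_s=1$. Hence
$$\xi(R)=\mathbb E\prod_{l=1}^pt_{i_l}\le\mathbb E\sum_{l=1}^p\frac{t_{i_l}^{\kappa_{i_l}}}{\kappa_{i_l}}=\sum_i\frac{\lambda_i}{\kappa_i}t_i^{\kappa_i}\le\Phi(R).$$
∎

### Proof of Theorem 3

Take the one-step scheme associated with the balanced spectrum. Each $\chi_s$ is scalar, and $\operatorname{tr}\rho_s=p_s$ for every unit core. So, as in (11), this scheme has $\mathcal P=\mathcal E_*$ for every unit core. At this scheme, the gradient of $2\mathcal P$ in $\chi_s$ is
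$$\rho_s-\alpha_s\chi_s^{-1}(\chi_s+yI)^{-1}=\rho_s-(p_s/r_s)I.$$
Thus $\mathsf M(v)<\mathcal E_*$ if $v$ is not balanced. If $v$ is balanced, then $\mathsf M(v)=\mathcal E_*$ by Theorem 2.

By Theorem 1, the limit in Theorem 3 is the maximum of the continuous function $\mathsf M$ over the unit vectors of $\mathcal C$. So it equals $\mathcal E_*$ exactly when $\mathcal C$ contains a balanced core.

We finish with the Kempf–Ness argument. For $A\in\mathcal H$, the function $t\mapsto|e^{tA}\cdot v|^2$ is convex, with derivative $2\langle\rho,A\rangle$ at $0$.

If $v\in\mathcal C$ is semistable, a point of minimal norm in its orbit closure is nonzero and lies in $\mathcal C$. At that point the derivative vanishes whenever all $A_s$ are traceless. So its normalization is balanced.

Conversely, let $v$ be balanced. Convexity and the polar decomposition give $|g\cdot v|\ge|v|$ for all $g\in\prod_sSL(r_s,\mathbb K)$. So $v$ is semistable. ∎

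## 6. Growing order: proof of Theorem B

We compare $G$ with a planted model, conditioning on the value and gradient at the planted point. Conditioning of this kind is familiar from moment methods for spherical models [Su1, HS].

Write $x\cdot x'=\mathrm{Re}\langle x,x'\rangle$, and replace $G$ by $\sqrt b\,G$, which is standard for this real inner product. Let
$$M(G)=\max_{x\in X}G\cdot x\ge0,\qquad h^2=n(L+\log L).$$
We must show that $M^2=h^2+o(n)$ in probability.

### Geometry

For $Z=(Z_s)$ with $Z_s\in\mathbb K^{(d_s-p_s)\times p_s}$, viewed as a point of $\mathbb R^n$, put
$$x(Z)=c(Z)\bigotimes_s\bigwedge_{i\le p_s}(e_i\oplus Z_se_i),\qquad c(Z)=\prod_s\det(I+Z_s^*Z_s)^{-1/2}.$$
Let $x_0=x(0)$. The product of the orthogonal or unitary groups acts transitively on $X$. The invariant probability measure $\mu$ is the law of $\zeta x(Z)$, where $\zeta$ is a uniform unit scalar and $Z$ is independent with density $J/V$. Here
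$$J(Z)=\prod_s\det(I+Z_s^*Z_s)^{-bd_s/2},\qquad V=(2\pi e^L/n)^{n/2}$$
are the standard volume density and total volume of the product of Grassmannians.

Let $\tan\vartheta_i$ be the singular values of all the $Z_s$, and put $\tau=\sum_i\sin^2\vartheta_i$. Then $c=\prod_i\cos\vartheta_i$. We use four facts.

**(G1)** We have
$$1-\tau\le c^2\le e^{-\tau},\qquad c\ge1-\tfrac12|Z|^2,\qquad c^2|Z|^2\le\tau e^{1-\tau},\qquad e^{-n|Z|^2}\le J\le1.$$
These follow from the product formulas. The last uses $bd_s\le2n$.

**(G2)** The terms of degree zero and one in the expansion of $x(Z)$ span a subspace $\mathbb Kx_0\oplus\mathbb R^n$. The orthogonal projection of $\zeta x(Z)$ on it is $(\zeta c,\zeta cZ)$.

**(G3)** The map $Z\mapsto c(Z)Z$ is injective on $\{\tau<1\}$, with Jacobian $c^n(1-\tau)$. Indeed, $\tau$ increases along rays and $Z\cdot\nabla\log c=-\tau$.

**(G4)** For an absolute constant $C$, we have $\int_{\tau\le r}J\,dZ\le(Cr/n)^{n/2}$. Indeed, the geodesic distance from $0$ to $Z$ is $(\sum_i\vartheta_i^2)^{1/2}\le\frac\pi2\sqrt\tau$. Grassmannians have nonnegative curvature, so Bishop's inequality bounds the volume by that of a Euclidean ball.

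Since $\tau\le n$, (G4) gives $L\le\log n+C$. Thus $n\to\infty$ and $n/h\to\infty$. Since $\operatorname{Var}M\le1$, it suffices to prove
$$\mathbb EM=h+o(n/h).\tag{13}$$
For $t>0$, let
$$\mathcal Z_t(G)=\int e^{tG\cdot x-t^2/2}\,\mu(dx).$$
It has mean one. It is the density of the *planted law*, that of $tx+G$ with $x\sim\mu$, relative to the law of $G$.

### Upper bound

For each $G$, center the chart at a maximizer, so that $G\cdot x_0=M$. Use the Gibbs variational inequality with the following trial law: $Z\sim\mathcal N(0,h^{-2}I_n)$, and $\zeta$ is independent and uniform on the unit scalars with $|\zeta-1|\le1/h$.

Every coordinate of $x(Z)$ other than its $x_0$ coordinate is odd under the sign change of some column of $Z$. So the trial mean of $\zeta x(Z)$ is $(\mathbb E\zeta)(\mathbb Ec)\,x_0$. By (G1), this coefficient is at least $1-(n+1)/(2h^2)$.

Again by (G1), the relative entropy of the trial law with respect to $\mu$ is at most
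$$\log V-\frac n2\log\frac{2\pi e}{h^2}+\frac{n^2}{h^2}+\log(\pi h)=\frac{h^2-n}2+o(n).$$
Therefore
$$0\ge\mathbb E\log\mathcal Z_h\ge h\Big(1-\frac{n+1}{2h^2}\Big)\mathbb EM-h^2+\frac n2-o(n).$$
This gives $\mathbb EM\le h+o(n/h)$.

### Lower bound

Fix $\varepsilon\in(0,1)$ and let $t^2=h^2-(1+\varepsilon)n$. Write $G=(g_0,g,G^\perp)$ according to (G2). By invariance, the relative entropy of the planted law with respect to the law of $G$ is
$$\mathcal K=\mathbb E\log\mathcal Z_t(tx_0+G).$$
We claim that $\mathcal K=o(n/L)$.

By conditional Jensen, $\mathcal K\le\mathbb E\log\mathcal I$, where $\mathcal I$ is the mean of $\mathcal Z_t(tx_0+G)$ over $G^\perp$. Explicitly,
$$\mathcal I=\int\exp\Big(\frac{|t+g_0|^2+|g|^2}2-\frac{|t\zeta c-t-g_0|^2}2-\frac{|t\zeta cZ-g|^2}2\Big)d\mu.$$
Choose $\eta\in(0,1)$ with $-\log(1-\eta)\le\varepsilon/2$. Put $\mathcal A=\exp\big(\tfrac12(|t+g_0|^2+|g|^2-h^2)\big)$. We split $\mathcal I$ into three regions.

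*The region $\tau\le\eta$.* Drop the middle term of the exponent and change variables to $cZ$. By (G1) and (G3), the contribution is at most
$$\mathcal A\,e^{h^2/2}\,V^{-1}(2\pi/t^2)^{n/2}(1-\eta)^{-n/2-1}\le\mathcal A\,e^{\varepsilon n/4+o(n)}.$$

*The region $\eta<\tau\le L$.* By (G4), its measure is at most $(CL)^ne^{-h^2/2}$. On it, (G1) gives
$$|t\zeta c-t-g_0|^2\ge t^2(1-e^{-\eta/2})^2-4t|g_0|.$$
Since $t^2\sim nL$, the contribution is eventually at most $\mathcal A\,e^{2t|g_0|}$.

*The region $\tau>L$.* For large $L$, (G1) shows that the projection in (G2) has norm at most $e^{-L/4}$. Expanding the squares, the exponent is at most
$$Y_1:=te^{-L/4}(t+|g_0|+|g|).$$

Because $t^2+n-h^2=-\varepsilon n$, the first two contributions together are eventually at most $e^{Y_2}$, where
$$Y_2:=3t|g_0|+\tfrac12|g_0|^2+\tfrac12\big||g|^2-n\big|.$$
Hence
$$\mathcal K\le\log2+\mathbb EY_1+\mathbb EY_2=O\big(nLe^{-L/4}+\sqrt{nL}\big)=o(n/L),$$
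where the last step uses $L\to\infty$ and $L\le\log n+C$. This proves the claim.

The function $M$ is $1$-Lipschitz, so $\log\mathbb Ee^{\theta(M-\mathbb EM)}\le\theta^2/2$ for all $\theta>0$. The entropy inequality, optimized over $\theta$, gives
$$\mathbb EM(G)\ge\mathbb EM(tx_0+G)-\sqrt{2\mathcal K}=\mathbb EM(tx_0+G)-o(n/h).$$

Finally, test the planted maximum at $x(g/t)$. The variables $g_0$ and $G^\perp$ are centered and independent of $g$. So (G1) and (G2) give
$$\mathbb EM(tx_0+G)\ge\mathbb E\Big[\Big(1-\frac{|g|^2}{2t^2}\Big)\Big(t+\frac{|g|^2}t\Big)\Big]=t+\frac n{2t}-O\Big(\frac{n^2}{t^3}\Big)=h-\frac{\varepsilon n}{2h}+o\Big(\frac nh\Big).$$
Letting $\varepsilon\downarrow0$ proves (13). ∎
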